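\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\U}{\mathsf U}
\newcommand{\D}{\mathsf D}
\newcommand{\W}{\mathsf W}
\newcommand{\F}{\mathcal F}
\newcommand{\both}{\nwarrow\!\!\!\!\!\;\!\!\nearrow}

\title[An insertion algorithm for the ASM-DPP relation]{The relation between alternating sign matrices and descending plane partitions: an insertion algorithm and $2n+3$ parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fischer and Schreier-Aigner extended alternating sign matrices (ASMs) and descending plane partitions (DPPs) to two families of objects with $n+3$ equidistributed statistics. We construct an explicit bijection between these families that preserves all $n+3$ statistics. It involves no signs and runs in polynomial time. It is based on an analogue of the Robinson--Schensted--Knuth correspondence, which gives a positive Schur expansion for arrowed monotone triangles with any bottom row. We also obtain a sign-free bijection between ASMs with three-coloured $-1$'s and DPPs with three-coloured special parts. One application of the involution principle turns this into a bijection between ASMs and DPPs that preserves the four statistics of Behrend, Di Francesco and Zinn-Justin. Finally, we raise the number of parameters in the ASM-DPP relation from $n+3$ to $2n+3$.
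\end{abstract}

\maketitle

\section{Introduction}

An \emph{alternating sign matrix} (ASM) of order $n$ is an $n\times n$ matrix in which the non-zero entries of each row and each column read $1,-1,1,\ldots,-1,1$. A \emph{column strict shifted plane partition} (CSSPP) is an array of positive integers of shifted shape, weakly decreasing along rows and strictly decreasing down columns. If row $r$ has first part $d_r$ and length $\lambda_r$, it is a \emph{descending plane partition} (DPP) of order $n$ provided that
\[
n\ge d_1>\lambda_1\ge d_2>\lambda_2\ge\cdots .
\]
A part $k$ in position $j$ of its row is \emph{special} if $k<j$.

By the work of Andrews \cite{And79} and Zeilberger \cite{Zei96}, ASMs and DPPs of order $n$ are equinumerous. Mills, Robbins and Rumsey \cite{MRR83} conjectured a refinement by three statistics. Behrend, Di Francesco and Zinn-Justin proved it \cite{BDZ12} and added a fourth statistic \cite{BDZ13}. Fischer and Schreier-Aigner \cite{FS23} then passed to decorated objects and obtained $n+3$ pairs of statistics. In \cite{FS24} they expanded the generating function of decorated ASMs into Schur polynomials. All these refinements are proved by manipulating determinants, and both \cite{FS23} and \cite{FS24} leave open the problem of finding a weight-preserving bijection.

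On the bijective side, the case of permutation matrices is understood, see \cite{Str11}. Fischer and Konvalinka \cite{FK} used signed sets to construct a bijection between $\mathrm{ASM}_n\times \mathrm{DPP}_{n-1}$ and $\mathrm{ASM}_{n-1}\times\mathrm{DPP}_n$. A recent preprint of Schlosser \cite{Sch26} takes the theorem of \cite{BDZ12} as its starting point and announces a local bijection between the undecorated objects that respects three statistics. We have not verified that construction and do not use it.

The main purpose of this paper is to solve the bijection problems of \cite{FS23,FS24}. Our bijections do not rely on any of the enumerative results above. A second purpose is to show that the ASM-DPP relation admits $n$ further parameters.

\section{Main definitions and main results}

A \emph{monotone triangle} is an integer array $(m_{i,j})_{1\le j\le i\le n}$ with $m_{i,j}<m_{i,j+1}$ and $m_{i+1,j}\le m_{i,j}\le m_{i+1,j+1}$. Let $\Sigma_i$ be the sum of row $i$, with $\Sigma_0=0$. An entry $m_{i,j}$ with $i<n$ is \emph{left-leaning} if it equals $m_{i+1,j}$, \emph{right-leaning} if it equals $m_{i+1,j+1}$, and \emph{special} otherwise. Monotone triangles with bottom row $1,\ldots,n$ correspond to ASMs, with the special entries corresponding to the $-1$'s. The following objects are those of \cite{FS23}.

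\begin{definition}
An \emph{arrowed monotone triangle} (AMT) is a monotone triangle with one of $\nwarrow,\nearrow,\both$ attached to each entry, such that $m_{i,j}$ has $\nearrow$ if it equals $m_{i-1,j-1}$, and has $\nwarrow$ if it equals $m_{i-1,j}$. Its weight is
\[
u^{\#\nearrow}v^{\#\nwarrow}w^{\#\both}\prod_{i=1}^n X_i^{\Sigma_i-\Sigma_{i-1}+(\#\nearrow\text{ in row }i)-(\#\nwarrow\text{ in row }i)} .
\]
\end{definition}

\begin{definition}
A \emph{set-valued near-balanced column strict plane partition} (SBCSPP) of order $n$ has a shape $(a_1,\ldots,a_l|c_1,\ldots,c_l)$ in Frobenius notation with $a_r-c_r\in\{0,1\}$. Its cells contain non-empty subsets of $\{1,\ldots,n\}$, which are singletons strictly above the diagonal. The maxima decrease weakly along rows, and each element of a cell exceeds each element of the cell below. Its weight is
\[
u^{\alpha}\,v^{\binom{n+1}2-\alpha-\beta}\,w^{\beta}\prod_{i=1}^nX_i^{\#\text{ of }i\text{'s}},
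\]
where $\alpha=\sum_r a_r$ and $\beta=\#\{r:a_r=c_r\}+\#\text{entries}-\#\text{cells}$.
\end{definition}

The main theorem of \cite{FS23} says that the two families in our first result have equal generating functions.

\begin{theorem}\label{main1}
The algorithm of Sections~\ref{walks}--\ref{dpp} is a weight-preserving bijection between AMTs with bottom row $1,\ldots,n$ and SBCSPPs of order $n$. It uses no signed sets, and both it and its inverse run in time polynomial in $n$.
\end{theorem}

The next two families are closer to ASMs and DPPs. The first consists of the down-arrowed monotone triangles of \cite{FS23}, normalized as in \cite{FS24}.

\begin{definition}
In a \emph{coloured monotone triangle}, right-leaning entries have colour $u$, left-leaning entries have colour $v$, and each special entry has one of the colours $u,v,w$. The weight is the product of all colours and of
\[
\prod_{i=1}^nX_i^{\Sigma_i-\Sigma_{i-1}-1+(\#u\text{ in row }i-1)-(\#v\text{ in row }i-1)} .
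\]
In a \emph{coloured DPP}, non-special parts have colour $u$, and each special part has one of the colours $u,v,w$. A part $k$ in position $j$ of its row contributes
\[
uv^{-1}X_jX_k,\qquad X_jX_{j-k}^{-1},\qquad wv^{-1}X_j
\]
if its colour is $u$, $v$, $w$, respectively. The weight is $v^{\binom n2}$ times the product of these contributions.
\end{definition}

\begin{theorem}\label{main2}
There is an explicit weight-preserving bijection between coloured monotone triangles with bottom row $1,\ldots,n$ and coloured DPPs of order $n$. It uses no signed sets and runs in polynomial time in both directions.
\end{theorem}

\begin{cor}\label{plain}
There is an explicit bijection $A\mapsto D$ from ASMs to DPPs of order $n$ such that
\begin{itemize}
\item the inversion number $\sum_{i<i',\,j'\le j}A_{ij}A_{i'j'}$ is the number of non-special parts of $D$;
\item the number of $-1$'s in $A$ is the number of special parts of $D$;
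\item the number of $0$'s left of the $1$ in the top row of $A$ is the number of parts $n$ in $D$;
\item the number of $0$'s right of the $1$ in the bottom row of $A$ is the number of parts $n-1$ plus the number of rows of length $n-1$ in $D$.
\end{itemize}
\end{cor}

The bijection of Corollary~\ref{plain} uses the involution principle once, and we have no polynomial bound on its running time. We do not obtain a sign-free bijection for the uncoloured objects.

The first stage of the algorithm works for every bottom row and gives the following result. For coloured triangles it concerns the modified Robbins polynomials of \cite{FH26}, and the case of the bottom row $1,\ldots,n$ is the expansion in \cite{FS24}.

\begin{theorem}\label{main3}
Let $1\le k_1<\cdots<k_n$. The generating functions of AMTs and of coloured monotone triangles with bottom row $k_1,\ldots,k_n$ are linear combinations of Schur polynomials $s_\lambda(X_1,\ldots,X_n)$ with coefficients in $\mathbb N[u,v,w]$. The coefficients enumerate the walk tableaux of Definition~\ref{tableau}.
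\end{theorem}

For our last result, put $s(x,y)=v+wx+uxy$. The weight $\omega(A)$ of an ASM is a product over all positions $(i,j)$. A $1$ contributes $s(y_j,y_j)$ and a $-1$ contributes $s(x_i,x_i)$. A $0$ contributes
\[
x_i-y_j,\qquad s(y_j,x_i),\qquad uv(x_i-y_j)
\]
if $\sum_{i'<i}A_{i'j}+\sum_{j'<j}A_{ij'}$ equals $0$, $1$, $2$, respectively.

For a DPP $D$ with $l$ rows, set $\lambda_0=n$ and $\lambda_{l+1}=0$. Write $(k,j)$ for the lattice point at height $k$ in column $j$. For $1\le r\le l+1$, draw the path of right-steps and down-steps from $(\lambda_{r-1},1)$ to $(0,\lambda_r+1)$ whose right-steps have the parts of row $r$ as heights. The DPP conditions say precisely that these paths exist and are disjoint. The weight $\omega(D)$ is the product over $1\le k,j\le n$ of the following factors.
\[
\begin{array}{c|c|c|c}
 &(k,j)\text{ not visited}&\text{left by a right-step}&\text{left by a down-step}\\ \hline
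k\ge j& s(y_j,x_k)& uv(x_k-y_{k-j+1})& s(y_j,y_{k-j+1})\\
k<j& s(y_j,x_k)& s(x_{j-k},x_k)& x_{j-k}-y_j
\end{array}
\]

\begin{theorem}\label{main4}
We have $\sum_A\omega(A)=\sum_D\omega(D)$, where the sums are over the ASMs and the DPPs of order $n$.
\end{theorem}

This is an identity in $2n+3$ variables. At $y_j=0$ and $x_i=X_i$, its two sides become $v^{\binom{n+1}2}$ times the generating functions in Theorem~\ref{main2}. Our proof is algebraic, and Section~\ref{inhom} also restates the result in terms of $2n+3$ pairs of statistics.

\subsection*{Outline}
In Section~\ref{walks} we encode decorated monotone triangles as walks of particles. Section~\ref{insertion} contains the insertion algorithm and proves Theorem~\ref{main3}. In Section~\ref{fans} we determine the insertion tableaux for the bottom row $1,\ldots,n$. Section~\ref{dpp} completes the proofs of Theorems~\ref{main1} and~\ref{main2} and of Corollary~\ref{plain}. Section~\ref{inhom} proves Theorem~\ref{main4} and can be read on its own.

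\section{The ASM-side: monotone triangles as walks}\label{walks}

In each decorated family the total degree in $u,v,w$ is constant, so we need not keep track of $v$.

A \emph{state} is a subset of $\mathbb Z$. Its elements are the sites occupied by \emph{particles}, and the empty sites are \emph{holes}. There are three types of \emph{steps}.
\begin{itemize}
\item $\U_j$ moves a particle from $j-1$ to the empty site $j$.
\item $\D_j$ moves a particle from $j+1$ to the empty site $j$.
\item $\W_j$ changes nothing. It is allowed if $j$ is empty and $j+1$ is occupied.
\end{itemize}
We call $\U_j$ and $\D_j$ \emph{hops into $j$}, and $\W_j$ a \emph{wait}. For a hop $x$ into $j$ put $x^-=x^+=j$. For $x=\W_j$ put $x^-=j$ and $x^+=j+1$. We say that $x$ \emph{covers} the sites $x^-$ and $x^+$. Each step involves one particle and one adjacent hole. We constantly use that
\begin{equation}\label{basic}
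\text{site $x^-$ is empty just before $x$, and site $x^+$ is occupied just after $x$,}
\end{equation}
and that a site $j$ can be vacated only by $\D_{j-1}$ or $\U_{j+1}$.

A \emph{walk} is a finite sequence of allowed steps from a given initial state. By \eqref{basic}, consecutive steps $x,y$ satisfy $x^+\ne y^-$. A \emph{sweep} is a walk with $x^+<y^-$ for all consecutive steps $x,y$. This inequality says that, between the two steps, the particle of $x$ is left of the hole of $y$. Hence each of the following properties characterizes sweeps.
\begin{itemize}
\item The particles act in order from left to right, each with a word $\U^e$, $\W\U^e$ or $\D\U^e$.
\item The holes act in order from left to right, each with a word $\D^e$, $\D^e\W$ or $\D^e\U$.
\end{itemize}
An \emph{$n$-walk} is a walk cut into $n$ possibly empty sweeps. Its weight is $u^{\#\U}w^{\#\W}\prod_iX_i^{\ell_i}$, where $\ell_i$ is the length of the $i$-th sweep.

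Let $\sigma_-=\mathbb Z_{\le0}$ and $\sigma_+=\mathbb Z_{>0}$. For $1\le k_1<\dots<k_i$ put
\[
\tau(k_1,\ldots,k_i)=\mathbb Z_{\le -i}\cup\{k_1-i,\ldots,k_i-i\},
\]
so that $\tau(1,\ldots,n)=\sigma_-$.

\begin{lemma}\label{encode}
Coloured monotone triangles with bottom row $k=(k_1,\ldots,k_n)$ correspond to $n$-walks from $\sigma_-$ to $\tau(k)$. AMTs with bottom row $k$ correspond to $n$-walks from $\sigma_+$ to $\mathbb Z\setminus\tau(k)$. Both bijections preserve weights.
\end{lemma}

\begin{proof}
Write $m_1,\ldots,m_{i-1}$ and $k_1,\ldots,k_i$ for rows $i-1$ and $i$, and put $m_0=k_0=0$ and $m_i=\infty$.

Starting from $\sigma_-$, only the $i$ rightmost particles can act in the $i$-th sweep. Let the particle at $m_j-i+1$ go to $k_{j+1}-i$, and put $e=k_{j+1}-m_j-1$. For $j=0$ its word must be $\U^e$. For $j\ge1$ its word is $\U^e$, $\W\U^e$ or $\D\U^{e+1}$. These words form a walk if and only if, respectively,
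\[
k_j\le m_j<k_{j+1},\qquad k_j<m_j<k_{j+1},\qquad k_j<m_j\le k_{j+1}
\]
for each $j$. These are the conditions under which $m_j$ may have colour $v$, $w$, $u$.

Starting from $\sigma_+$, only the $i$ rightmost holes can act. Let the hole at $m_{j-1}-i+1$ go to $k_j-i$, and put $e=k_j-m_{j-1}-1$. Its word is $\D^e$, $\D^e\W$ or $\D^{e+1}\U$. Besides $k_{j-1}<k_j$, the respective conditions are
\[
m_{j-1}<k_j\le m_j,\qquad m_{j-1}<k_j<m_j,\qquad m_{j-1}\le k_j<m_j .
\]
These are the conditions under which $k_j$ may carry $\nwarrow$, $\both$, $\nearrow$. In both cases the lengths of the words add up to the exponent of $X_i$.
\end{proof}

\begin{definition}\label{tableau}
Let $S=S_1S_2\cdots$ and $R=R_1R_2\cdots$ be sweeps. Column $i$ of the pair $(S,R)$ is \emph{bad} if $S_i$ and $R_i$ exist and $R_i^-\ge S_i^+$. The pair is \emph{compatible} if $|S|\le|R|$ and no column is bad.

A \emph{walk tableau} from $\sigma$ to $\tau$ is a filling of a Young diagram with steps such that the rows are sweeps, the rows read from bottom to top form a walk from $\sigma$ to $\tau$, and $(S,R)$ is compatible whenever $S$ is the row directly below $R$.
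\end{definition}

\begin{theorem}\label{rsk}
For all states $\sigma,\tau$, there is an explicit bijection between $n$-walks from $\sigma$ to $\tau$ and pairs $(P,Q)$ of equal shape, where $P$ is a walk tableau from $\sigma$ to $\tau$ and $Q$ is a semistandard tableau with entries at most $n$. The walk and $P$ have the same number of steps of each type, and $Q$ has $\ell_i$ entries equal to $i$.
\end{theorem}

Together with Lemma~\ref{encode}, this implies Theorem~\ref{main3}.

\section{Proof of Theorem~\ref{rsk}}\label{insertion}

We follow the pattern of Schensted's row insertion, with a different bumping rule. The treatment of consecutive sites is reminiscent of the $\star$-insertion of Morse, Pan, Poh and Schilling \cite{MPPS}.

\subsection{Elementary moves}
Two walks are \emph{equivalent}, written $\equiv$, if they have the same initial state, the same final state and the same number of steps of each type. We use three moves.
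\begin{itemize}
\item[(M1)] Consecutive steps can be interchanged if some site separates the sites covered by the one from those covered by the other. Also, $\W_j$ can be interchanged with $\D_{j+2}$ and with $\W_{j+2}$.
\item[(M2)] Three successive hops into $j,j+1,j$ have the effect of a single hop into $j$, and every hop into $j$ arises in this way exactly once.
\item[(M3)] For $c\le j+1$, the walks of hops into $c,c+1,\ldots,j+1,j$ correspond bijectively to equivalent walks of hops into $c,c-1,c,\ldots,j$.
\end{itemize}
The first move is clear. For (M2), the possible triples are $\D_j\U_{j+1}\D_j$, $\U_j\U_{j+1}\D_j$ and $\D_j\U_{j+1}\U_j$. They act as $\D_j$, as $\U_j$ with $j+1$ empty, and as $\U_j$ with $j+1$ occupied. By reflection, (M2) also holds for $j,j-1,j$. Thus $j,j+1,j$ can be replaced by $j,j-1,j$, and iterating this gives (M3).

Consecutive steps $x,y$ of a sweep \emph{touch} if $y^-=x^++1$. We cut the sweep between $x$ and $y$ unless they touch and, in addition, $x$ is of type $\D$ or $y$ is of type $\U$. The pieces are the \emph{blocks}, and they have the form $\D^a\U^b$ or $\D^a\W\U^b$. If two blocks touch, the first does not end with $\D$ and the second does not begin with $\U$.

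A block $\D^a\U^b$ with $a,b\ge1$ is an \emph{unglued arch}, and a block $\D^a\W\U^b$ with $a,b\ge 0$ is a \emph{glued arch}. We \emph{glue} an arch by replacing its factor $\D_h\U_{h+1}$ with $\W_h$, and \emph{unglue} it by the reverse replacement. Neither operation affects the validity or the effect of the walk.

The steps of a sweep with $x^+<c$ can affect the sites $c,c+1$ only through $\D_{c-1}$. This gives the following observation.
\begin{itemize}
\item[(O)] If a block begins with $\D_c$ or $\W_c$, then $\W_c$ is allowed in the initial state of the sweep. The converse holds if the sweep covers $c$ and $c+1$.
\end{itemize}

\subsection{Inserting a step into a sweep}
Let $R$ be a sweep and $x$ a step such that $Rx$ is a walk. If $Rx$ is a sweep, we \emph{append} $x$. Otherwise we define a \emph{bumped} step $y$ and a sweep $R'$ with $Rx\equiv yR'$.

Put $j=x^-$ and let $q$ be minimal with $R_q^+>j$. By (M1), $x$ can be moved to the left past the tail $R_{q+1}R_{q+2}\cdots$. Here we use that $R_{q+1}\neq\U_{j+2}$ if $x=\W_j$. We set the tail aside and reattach it at the end, so we may assume that $R$ ends with $R_q$.

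\smallskip\noindent
\textbf{Case A.} \emph{No site is covered by both $x$ and $R$.} Put $y=R_q$ and replace $R_q$ with $x$. By (M1), $y$ can be moved to the front.

\smallskip
Otherwise $R_q^+=j+1$ by \eqref{basic}, and if $j$ is covered then $R_q$ is $\U_{j+1}$ or $\W_j$. Let $\hat x=x$ if $x$ is a hop, and $\hat x=\D_j$ if $x=\W_j$. Consider the longest sequence of touching steps that ends with $R_q$.

\smallskip\noindent
\textbf{Case B.} \emph{This sequence consists of hops, into $c,\ldots,j+1$.} Apply (M3) to these hops followed by $\hat x$. The first resulting hop is $y$, and it can be moved to the front by (M1). Call the remaining sweep $\hat R$.

\smallskip\noindent
\textbf{Case C.} \emph{This sequence contains a wait.} All blocks after the last glued arch are then arches. Let $C_1\cdots C_m$ be the longest sequence of touching arches that ends with $R_q$ and contains exactly one glued arch, say $C_r$. Put $y=\W_c$, where $c$ is the first site covered by $C_{r+1}$ if $r<m$, and by $C_1$ if $r=m$. This step is allowed by (O). Unglue $C_r$, append $\hat x$, and contract the last three hops $j,j+1,j$ by (M2). Call the result $\hat R$.

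\smallskip
In Cases B and C we put $R'=\hat R$ if $x$ is a hop. If $x=\W_j$, we obtain $R'$ from $\hat R\,\U_{j+1}$ by gluing its last block. This block is an unglued arch: in Case B the hop into $c-1$ must be $\D_{c-1}$, and in Case C the block is $C_m$, unglued. Here are some examples.
\begin{align*}
(\U_1\U_2)\,\U_0&\equiv \U_1\,(\U_0\U_2)&&\text{Case A}\\
(\U_0\D_1\U_2)\,\W_1&\equiv \U_0\,(\D_{-1}\U_0\W_1)&&\text{Case B}\\
(\W_{-1}\D_1\U_2)\,\W_1&\equiv \W_1\,(\D_{-1}\U_0\W_1)&&\text{Case C with }r<m\\
(\D_{-1}\U_0\W_1)\,\W_1&\equiv \W_{-1}\,(\D_{-1}\U_0\W_1)&&\text{Case C with }r=m
\end{align*}

\begin{lemma}\label{invert}
The map $(R,x)\mapsto(y,R')$ is a bijection onto the set of pairs of a step $y$ and a sweep $R'$ such that $yR'$ is a walk but not a sweep.
\end{lemma}

\begin{proof}
Given such a pair, let $p'$ be maximal with $R'^-_{p'}<y^+$. If $y$ and $R'$ cover no common site, we undo Case A: put $x=R'_{p'}$ and replace it with $y$. Otherwise \eqref{basic} gives $R'^-_{p'}=y^+-1$, and we follow the touching steps from $R'_{p'}$ to the right.
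\begin{itemize}
\item If we meet no wait, then $x$ is a hop, and $j$ is the last site reached.
\item If we meet a wait, then $x=\W_j$, where $j+1$ is the last site of the first glued arch met. We unglue this arch and delete its last step $\U_{j+1}$.
\end{itemize}
In both cases this recovers the tail and $\hat R$, which ends with hops into $y^+-1,\ldots,j$.

If $y$ is a hop, move it next to these hops and apply (M3) backwards. This gives a pair $(R,\hat x)$ in Case B.

If $y=\W_c$, expand the last hop by (M2) and split off the final hop as $\hat x$. By (O), a block begins with $\D_c$. It and all later blocks are unglued arches. If an unglued arch touches it on the left, glue that arch; this gives Case C with $r<m$. Otherwise glue the last block; this gives Case C with $r=m$. Either way the bumped step is $\W_c$, and no other choice of glued arch produces it.

If $x$ is a wait, then $\hat x$ lies between two hops into $j+1$, so $\hat x=\D_j$ as required. Finally, $x$ moves back past the tail by (M1). The two constructions undo each other step by step.
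\end{proof}

In Cases B and C, the covered sites change only in the following factor, which ends in position $q$. A number stands for a hop into that site.
\[
\begin{array}{c|c|c|c}
 &R& R'\text{ if $x$ is a hop}& R'\text{ if $x$ is a wait}\\ \hline
\text{B}& c,\ldots,j+1& c-1,\ldots,j& c-1,\ldots,h-1,\W_h,h+2,\ldots,j+1\\
\text{C}& \W_g,g+2,\ldots,j+1& g,\ldots,j& g,\ldots,h-1,\W_h,h+2,\ldots,j+1
\end{array}
\]
Let $p$ be the position with $R_p^-=y^-$, and let $p'$ again be maximal with $R'^-_{p'}<y^+$. The following properties can be read off from the rule and the table.
\begin{enumerate}
\item[(P1)] We have $R'^\pm_i\le R_i^\pm$ for all $i$, $R'_i=R_i$ for $i>q$, and $R'^+_q=x^+$. If $x$ is a wait, then $R'_q$ ends a glued arch. If $x$ is a hop, then $R'_q$ does not touch $R'_{q+1}$.
\item[(P2)] We have $p\le p'\le q$. Moreover $p'=p$, except in Case C with $r<m$. There $p'=p+1$, and $R'_p$ ends a factor $\D_g\U_{g+1}\cdots\U_{c-1}$ with $g\le c-2$.
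\item[(P3)] The step $R_p$ begins a block, and no unglued arch touches this block on the left.
\item[(P4)] Suppose that $i<q$, and that $i=p'$ or $R'^+_i\ne R_i^+$. Then $R'_i,\ldots,R'_q$ touch, and the only possible wait among them is that of the glued arch in (P1).
\item[(P5)] Suppose that $i\ne p$ and $R'^-_i\neq R_i^-$. Then $R_i$ is a hop into $R'^-_i+1$. If it is of type $\D$, then $p<i$ and $R_p,\ldots,R_i$ are touching hops.
\end{enumerate}
For (P5) in Case C, note that $R_i$ comes after $\W_g$, and that the steps of $C_r$ after $\W_g$ are of type $\U$.

\subsection{Two rows}

\begin{lemma}\label{tworows}
Let $S,R$ be sweeps such that $SRx$ is a walk. Suppose that inserting $x$ into $R$ gives $(y,R')$, and that inserting $y$ into $S$, by appending or by bumping, gives the sweep $S'$. Then $(S,R)$ is compatible if and only if $(S',R')$ is compatible.
\end{lemma}

\begin{proof}
Let $t$ be minimal with $S_t^+>y^-$, or $t=|S|+1$ if $y$ is appended. Then $S'^+_t=y^+$. If $y=\W_c$, then $S'_t$ ends a factor $\W_h\U_{h+2}\cdots\U_{c+1}$ with $h\le c$. In that case $S$ and $S'$ end in the same state, and
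\begin{equation}\label{empty}
\text{the sites $h,\ldots,c$ are empty in this state.}
\end{equation}

\emph{Assume that $(S,R)$ is compatible.} If $S_p$ exists, then $S_p^+>R_p^-=y^-$. Hence $t\le p$, and so $|S'|\le|R'|$. Column $t$ of $(S',R')$ is not bad, since $R'^-_t\le R'^-_{p'}<y^+$. By (P1), any bad column $i$ satisfies $S'^+_i\ne S^+_i$ and $i<t$.

Suppose that $i$ is the last bad column. Then
\[
S'^+_i\le R'^-_i<R'^-_{i+1}<S'^+_{i+1}.
\]
By (P4), $S'_i$ and $S'_{i+1}$ touch. It follows that $S'_{i+1}$ is a wait. So $y=\W_c$, $S'_{i+1}=\W_h$, and $S'_i$ is a hop into $h-1$. We have $c-h=t-i-1$ and
\[
h-1\le R_i^-<R_{i+1}^-<\cdots<R_t^-\le R_p^-=c .
\]
Therefore $t=p$, and $R_i,\ldots,R_{p-1}$ are hops into $h-1,\ldots,c-1$. By \eqref{empty} they are of type $\U$. Site $h-1$ is occupied when $R$ starts, so $R_{i-1}=\D_{h-2}$. Thus an unglued arch touches $R_p$ on the left, contradicting (P3).

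\emph{Assume that $(S',R')$ is compatible.} Clearly $|S|\le |R|$. From $R'^-_t<S'^+_t=y^+$ we get $t\le p'$.

Suppose that $t>p$. By (P2), we have $t=p+1$ and $y=\W_c$, and $R'_p$ ends a factor $\D_g\U_{g+1}\cdots\U_{c-1}$. Site $g+1$ is occupied when $R'$ starts, so $h\ge g+2$ by \eqref{empty}. In the column just left of the step $\W_h$ of $S'$, the sweep $R'$ therefore has a hop into $h-1$. This column is bad, a contradiction.

Hence $t\le p$, and column $p$ of $(S,R)$ is not bad. Any bad column $i$ satisfies
\[
R_i^-\ge S_i^+\ge S'^+_i>R'^-_i .
\]
By (P5), $R_i$ is then a hop into the site $e=S_i^+$. Let $i$ be the last bad column. Site $e$ must be vacated between $S_i$ and $R_i$, so $S_{i+1}=\U_{e+1}$ or $R_{i-1}=\D_{e-1}$. The former would make column $i+1$ bad. So $R_{i-1}=\D_{e-1}$, and column $i-1$ is bad as well. By (P5), $p<i-1$ and $R_p,\ldots,R_{i-1}$ are touching hops. This gives $R_p^-=e-(i-p)\ge S_p^+$, so column $p$ is bad, a contradiction.
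\end{proof}

\subsection{Two steps}

\begin{lemma}\label{twosteps}
Suppose that inserting $x$ into $R$ gives $(y,R')$, and that inserting $\tilde x$ into $R'$ bumps $\tilde y$. Then $x^+<\tilde x^-$ if and only if $y^+<\tilde y^-$.
\end{lemma}

\begin{proof}
Let $\tilde p\le\tilde q$ be the positions belonging to the second insertion, so that $\tilde y^-=R'^-_{\tilde p}$. Since $y^+\neq\tilde y^-$, we have $y^+<\tilde y^-$ if and only if $\tilde p>p'$. By (P1), we have $x^+<\tilde x^-$ if and only if $\tilde q>q$.

Let $\tilde q>q$, and suppose that $\tilde p\le q$. The steps $R'_{\tilde p},\ldots,R'_{\tilde q}$ touch, so $R'_q$ ends a glued arch by (P1). The second insertion is then in Case C, this arch is its $C_r$, and $r<m$. But this gives $\tilde p=q+1$, a contradiction. Hence $\tilde p>q\ge p'$.

Let $\tilde q\le q$, and suppose that $\tilde p>p'$. Then $p'<q$, so the first insertion is in Case B or C and $R'^-_{p'}=y^+-1$. By (P4), the steps $R'_{p'},\ldots,R'_q$ touch. Site $y^+$ is occupied when $R'$ starts, so $R'_{p'}$ is of type $\D$ or $\W$.

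By (P3), $R'_{\tilde p}$ begins a block. Let $C$ be the preceding block, which touches it and so does not end with $\D$. Either $C$ contains $R'_{p'}$ or it touches the block before it, so it does not begin with $\U$. Thus $C$ is an arch. A wait in $C$ would have position at least $p'$, which (P4) excludes. So $C$ is unglued, contradicting (P3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rsk}]
To insert a step into a walk tableau, insert it into the top row, insert the bumped step into the second row, and continue until a step is appended. By Lemma~\ref{tworows}, the result is a walk tableau with one more cell. By Lemmas~\ref{invert} and~\ref{tworows}, the procedure can be reversed from any corner of any walk tableau.

Inserting the steps of a walk one after another therefore gives a bijection between walks and pairs of a walk tableau $P$ and a standard recording tableau. The walk read from $P$ is equivalent to the original one.

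Let $x,\tilde x$ be inserted successively into a row. If $x^+<\tilde x^-$ and $x$ is appended, then $\tilde x$ is appended too. If $x^+>\tilde x^-$, then $\tilde x$ is not appended. By Lemma~\ref{twosteps} and induction on the rows, the cell created by $\tilde x$ lies weakly above the cell created by $x$ if and only if $x^+<\tilde x^-$.

Now cut a walk into $n$ factors, and write $i$ into the cells created by the $i$-th factor. The resulting filling $Q$ is semistandard precisely when all factors are sweeps.
\end{proof}

\section{The case $(k_1,\ldots,k_n)=(1,2,\ldots,n)$}\label{fans}

A \emph{fan} is a family of vertex-disjoint lattice paths, made of \emph{flat} steps $(1,0)$ and \emph{rises} $(1,1)$, in which path $r$ leads from $(-b_r,0)$ to $(0,a_r)$. Here $a$ and $b$ are strictly decreasing sequences of non-negative integers. We write $\F(b,a)$ for the set of these fans, and $b\pm1$ for the sequence $(b_r\pm1)_r$.

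\begin{prop}\label{closed}
Consider walk tableaux of shape $(a|b)$ in Frobenius notation.
\begin{enumerate}
\item Those from $\sigma_+$ to $\sigma_+$ correspond to $\F(b+1,a)$. They have $\sum_r a_r$ steps $\U$.
\item Those from $\sigma_-$ to $\sigma_-$ correspond to $\F(b-1,a)$, which is empty if some $b_r=0$. They have $\sum_r (a_r+1)$ steps $\U$.
\end{enumerate}
In both cases the waits correspond to the flat steps.
\end{prop}

\begin{proof}
(1) Number the particles $1,2,\ldots$ from the left. Their numbers increase weakly along rows. Let $S_i$ lie directly below $R_i$, and let $z\ge S_i^+$ be the position of the particle of $S_i$ between the two rows. If $R_i$ belonged to a particle further right, or were a step $\U$ of the same particle, then $R_i^-\ge z$ and the column would be bad. So the numbers increase weakly down columns, and a step directly above a step of the same particle is of type $\D$ or $\W$.

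The first and the last step of the walk belong to particle $1$. Hence the first hook of the diagram consists precisely of the steps of this particle. Deleting the hook and the particle, we see by induction that hook $r$ consists of the steps of particle $r$. Its arm is $\U^{a_r}$. Its other $b_r+1$ steps are of type $\D$ or $\W$, and $a_r$ of them are of type $\D$.

Read these $b_r+1$ steps upwards as a path ending in $(0,a_r)$, with a rise for each $\D$. Let $h_r(k)$ be its height at abscissa $-k$. For $1\le k\le b_{r+1}+1$ we have
\[
P_{r+k,r}^+=r-h_r(k),\qquad P^-_{r+k,r+1}=r-h_{r+1}(k).
\]
So the rows increase if and only if the paths are disjoint.

Conversely, for disjoint paths these inequalities show that the site left of a particle is empty whenever it performs $\D$ or $\W$. The arm in row $r$ is allowed because all later particles have returned to their initial sites. The column conditions are clear below the diagonal. On and above it they follow from $P_{r,j}^+=j-a_r$.

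(2) We argue in the same way with the holes $1,2,\ldots$. Let $z$ be the position of the hole of $S_i$ between the rows. Then $S_i^+\le z+1$, and $S_i^+\le z$ if $S_i$ is of type $\D$. Also, $R_i^-$ is at least the position of the hole of $R_i$ between the rows. So the numbers of the holes increase weakly along rows and down columns, and a step directly below a step of the same hole is of type $\U$ or $\W$.

As before, hook $r$ consists of the steps of hole $r$; in the induction we fill the first hole with a particle. The hook begins with $\U$ and ends with $\D$. Its $a_r+1$ steps in row $r$ are therefore of type $\D$. Its leg consists of $b_r$ steps $\U$ or $\W$, of which $a_r+1$ are of type $\U$.

Read the leg upwards as a path ending in $(0,a_r+1)$, with a rise for each $\U$. For $0\le k\le b_{r+1}$ we have
\[
P^+_{r+k+1,r}=r+1-h_r(k),\qquad P^-_{r+k+1,r+1}=r+1-h_{r+1}(k).
\]
Again the rows increase if and only if the paths are disjoint. Conversely, if the paths are disjoint and begin with rises, then each acting hole has the required particle next to it. The column conditions hold since $P_{r,j}^+=j-a_r-1$ for $j\ge r$. Deleting the initial rises gives an arbitrary element of $\F(b-1,a)$.
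\end{proof}

The fans in (2) are the lattice path encodings of totally symmetric plane partitions used in \cite[Section~2]{FS24}. Thus Theorem~\ref{rsk} and Proposition~\ref{closed} already give the bijection asked for in the introduction of that paper.

\section{The DPP-side}\label{dpp}

From now on we regard $Q$ as a column strict plane partition with the same shape and content. To do so, reverse its content by a fixed sequence of Bender--Knuth involutions \cite{BK72}, and then replace each $i$ with $n+1-i$.

\subsection{Absorbing a fan}
The next two statements play the role that uncrowding plays for the set-valued tableaux of Buch \cite{Buc02}. The local move is of Bender--Knuth type. \emph{Layer $k$} of a fan consists of the steps starting at abscissa $-k$.

\begin{lemma}\label{absorb}
Fix strictly decreasing sequences $b$ and $c$. Fans in $\F(b+1,c)$ with some flat steps of layer $1$ marked correspond bijectively to fans in $\bigcup_{b'}\F(b',c)$, where $b'_r\in\{b_r,b_r+1\}$. The number of marks equals $\#\{r:b'_r=b_r\}$.
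\end{lemma}

\begin{proof}
Let $\mathcal G_k$ be the set of fans with end heights $c$ and with some flat steps of layer $k$ marked, in which path $r$ has length $b_r+1$ if $b_r+1\ge k$, and length $b_r$ or $b_r+1$ otherwise. The two sets in the statement are $\mathcal G_1$ and $\mathcal G_k$ for large $k$. We give a bijection $\mathcal G_k\to\mathcal G_{k+1}$ that only alters marks and vertices at abscissa $-k$.

If a path is flat in both layers $k+1$ and $k$, we move its mark, if any, to layer $k+1$. The paths that traverse both layers with exactly one rise split into maximal \emph{bundles} at consecutive heights. In a bundle of $m$ paths, the top $i$ are flat in layer $k$ and the others are flat in layer $k+1$. Every $i\in\{0,\ldots,m\}$ is possible, unless a path starting at $(-k,0)$ is in the way. We make the bottom $i$ paths flat in layer $k+1$ instead, and transfer the pattern of marks in order.

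The exception occurs when a path $r$ with $b_r+1=k$ passes through $(-k+1,0)$. Consider the bundle that begins at height $0$, of size $m\ge0$. In $\mathcal G_k$, these $m+1$ paths are flat in layer $k$ at heights $0,\ldots,m$. If none of these steps is marked, we change nothing. Otherwise let $i$ be the height of the highest mark. We delete this mark and the first step of path $r$. We then make the bottom $i$ paths of the bundle flat in layer $k+1$, and move the other marks to that layer, keeping their heights.

Each possible configuration in $\mathcal G_{k+1}$ arises exactly once, and a mark disappears precisely when a path is shortened.
\end{proof}

Fix $d_1>\dots>d_l\ge1$. For a set $B$ write $B(m)=|B\cap[m,\infty)|$. Sets $B_r\subseteq\{1,\ldots,d_r-1\}$ are \emph{$d$-nested} if $B_r(m)>B_{r+1}(m)$ for all $r<l$ and $m\le d_{r+1}$. Equivalently, writing each $\{d_r\}\cup B_r$ as a decreasing column that starts in cell $(r,r)$ produces weakly decreasing rows.

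\begin{prop}\label{crowd}
Fix $c_1>\dots>c_l\ge0$. There is an explicit bijection between
\begin{itemize}
\item pairs $(B,F)$, where $B$ is $d$-nested and $F\in\F((|B_r|)_r,c)$, and
\item pairs $(C,E)$, where $C$ is $d$-nested with $|C_r|=c_r$, and $E_r\subseteq\{1,\ldots,d_r-1\}\setminus C_r$.
\end{itemize}
Each integer occurs as often in the sets $B_r$ as in the sets $C_r$ and $E_r$ together. In particular, $F$ has $\sum_r|E_r|$ flat steps.
\end{prop}

\begin{proof}
Given $(C,E)$, we process $m=d_1,d_1-1,\ldots,1$. We build a fan $F_m$ with one path for each $r$ with $d_r\ge m$, of length $B_r(m)$ and end height $C_r(m)$.

Extend path $r$ of $F_{m+1}$ by a rise if $m\in C_r$, by a flat step if $m\in E_r$, and by a marked flat step otherwise. Shift the fan one unit to the left and apply Lemma~\ref{absorb}. Put $m$ into $B_r$ if path $r$ is not shortened. Finally, if $m=d_r$ for some $r$, add a path of length $0$.

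The paths stay disjoint because $C$ is nested. Their lengths decrease strictly, so $B$ is nested. We set $F=F_1$. Conversely, a nested family $B$ supplies the strictly decreasing lengths needed to invert Lemma~\ref{absorb} for $m=1,2,\ldots$. The last layers obtained in this way determine $E$ and a nested family $C$.
\end{proof}

\subsection{Proof of Theorem~\ref{main1}}
By Lemma~\ref{encode}, Theorem~\ref{rsk} and Proposition~\ref{closed}(1), an AMT corresponds to a column strict plane partition $Q$ of some shape $(a|b)$ together with a fan in $\F(b+1,a)$. Removing layer $1$ leaves a fan $F\in\F(b,c)$ with $a_r-c_r\in\{0,1\}$, and no information is lost.

Let $d$ be the diagonal of $Q$, and let $B_r$ be the set of entries below the diagonal in column $r$. Proposition~\ref{crowd} turns $(B,F)$ into $(C,E)$. Replace $B_r$ with $C_r$ in $Q$. Then add each $e\in E_r$ to the lowest cell of column $r$ whose maximum exceeds $e$. The result is an SBCSPP of shape $(a|c)$, and every SBCSPP arises exactly once.

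The content is that of $Q$, and the exponent of $u$ is $\sum_r a_r$. The number of waits is $\#\{r:a_r=c_r\}+\sum_r|E_r|$. So the weight is preserved. The walk has at most $n(n+1)$ steps, and every stage takes polynomial time. \qed

\smallskip
For example, the two AMTs of weight $uvwX_1^2X_2$ for $n=2$ are the $2$-walks $(\D_0\W_1)(\U_1)$ and $(\D_0\U_1)(\W_0)$. Their tableaux $P$ and their SBCSPPs are
\[
\begin{matrix}\D_0&\U_1\\ \W_0\end{matrix}\ \longmapsto\ \begin{matrix}\{2,1\}&1\end{matrix}
\qquad\text{and}\qquad
\begin{matrix}\W_{-1}&\U_1\\ \D_0\end{matrix}\ \longmapsto\ \begin{matrix}2&1\\1\end{matrix}\ .
\]

\subsection{Proof of Theorem~\ref{main2}}
Now we have $Q$ of shape $(a|b)$ and $F\in\F(b-1,a)$. Let $T$ be the part of $Q$ on and above the diagonal. It is a CSSPP with first parts $d_r$ and row lengths $a_r+1$. Let $\lambda_r$ be the entry of $Q$ directly below $d_r$, and let $B_r$ be the set of entries further down. Given $T$, the conditions on $Q$ say precisely that
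\[
n\ge d_1>\lambda_1\ge d_2>\lambda_2\ge\cdots
\]
and that $B$ is $\lambda$-nested. Proposition~\ref{crowd} turns $(B,F)$ into $(C,E)$, where $C$ is $\lambda$-nested and $|C_r|=a_r$.

We enlarge $T$ to shape $\lambda$ by tableau switching, in the spirit of Goulden and Greene \cite{GG94}. All parts of $T$ get colour $u$. In stage $m=1,\ldots,n-2$, we append a star to each row $r$ with $m<\lambda_r$ and $m\notin C_r$. The star has colour $w$ if $m\in E_r$ and colour $v$ otherwise. Before stage $m$, row $r$ has length
\begin{equation}\label{lengths}
m+C_r(m)\quad\text{if }\lambda_r\ge m,\qquad\qquad \lambda_r\quad\text{otherwise}.
\end{equation}
These lengths form strict partitions for all $m$ if and only if $C$ is $\lambda$-nested. The new stars have positions at least $m+1$ in their rows.

Within stage $m$ we perform a switch for $k=1,\ldots,n$. Before the switch, the stars behave like the value $k-\frac12$, except that they may repeat in columns but not in rows. Their positions are at least $k+m$. The cells containing $k$ or a star form ribbons, along which the position increases by one from southwest to northeast. In each ribbon we do the following.
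\begin{quote}
Rotate the contents of the cells in positions $\ge k+m$ cyclically by one cell towards the northeast. If a star arrives in position $k+m$, turn it into a part $k$ of the same colour.
\end{quote}

We check that this is a bijection onto the fillings in which the stars behave like $k+\frac12$ and have positions at least $k+m+1$, and in which a part $k$ in position $k+m$ may have any colour. Before the switch, a cell of a ribbon contains $k$ if its successor is to its right, and a star if its successor is above it. Only the last cell is free. Afterwards, a cell must contain $k$ if its predecessor is to its left, and a star if its predecessor is below it. So the rotation carries forced contents to forced contents.

If the ribbon starts in a position greater than $k+m$, the free content moves to its first cell, which is now free. If the ribbon contains position $k+m$, then on both sides of the bijection it must be horizontal up to that position. The free content is then recorded by the colour of the part there. Ribbons that end before position $k+m$ contain no star and do not change. This proves the claim.

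No star is left at the end of a stage. First parts never move. A part $k$ created in stage $m$ stays in position $k+m$ in all later stages. The final array is therefore a coloured DPP of shape $\lambda$.

Conversely, we can undo the stages for any coloured DPP. Undoing stage $m$ expels at most one star from each row, in a position at least $m+1$. This determines $C$ and $E$ with row lengths \eqref{lengths}, so $C$ is nested.

Finally, a part of colour $v$ created in stage $m$ contributes $X_jX_m^{-1}$. The $X$-weight of the DPP is thus
\[
\prod_{k\in T}X_k\ \prod_r\Big(X_{\lambda_r}\prod_{m\in C_r\cup E_r}X_m\Big),
\]
which is the weight of $Q$. There are $\sum_r(a_r+1)$ parts of colour $u$ and $\sum_r|E_r|$ parts of colour $w$, in agreement with Proposition~\ref{closed}(2). All stages take polynomial time. \qed

\subsection{Proof of Corollary~\ref{plain}}
Let $n\ge2$. The inversion number of an ASM is the number of right-leaning entries of its monotone triangle. The two boundary statistics are the exponents of $X_1$ and $X_n$, whatever the colours; see \cite[Section~3]{FS24}.

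A special part $k$ in position $j$ has $k\le n-2$ and $j-k\le n-2$. So the two boundary statistics of a DPP are the exponents of $X_n$ and $X_{n-1}$, again whatever the colours. Let $\Phi$ be the bijection of Theorem~\ref{main2}, with further Bender--Knuth involutions applied to $Q$ so that the exponents of $X_1,X_n$ become those of $X_n,X_{n-1}$.

Split the colour $w$ into three shades $\gamma,\bar u,\bar v$, and give an object the sign $(-1)^{\#\bar u+\#\bar v}$. Extend $\Phi$ by copying the shades in reading order. On each side, define an involution $\iota$ that takes the first special entry or part not coloured $\gamma$ and exchanges $u\leftrightarrow\bar u$ or $v\leftrightarrow\bar v$ there.

Both $\Phi$ and $\iota$ preserve $\#u+\#\bar u$, $\#\gamma$ and the two boundary statistics. The map $\Phi$ preserves signs, and $\iota$ reverses them away from its fixed points. The fixed points are the ASMs and the DPPs with all special entries or parts coloured $\gamma$. On them, the four preserved quantities are the four statistics.

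Given an ASM, apply $\Phi$, and then apply $\Phi\circ\iota\circ\Phi^{-1}\circ\iota$ until a fixed point of $\iota$ is reached. By the involution principle of Garsia and Milne \cite{GM81}, this terminates and defines the required bijection. \qed

\section{Proof of Theorem~\ref{main4}}\label{inhom}

As in \cite{BDZ12}, we compare the Izergin--Korepin determinant with a Lindstr\"om--Gessel--Viennot determinant, but we keep all spectral parameters. Lozenge weights that depend on spectral parameters appear in \cite{Ken02,Zin06}, and the functions $E_{k,j}$ below are modelled on the discrete exponentials of \cite{Ken02}.

\subsection{Two determinants}
Put $a_{ij}=x_i-y_j$ and $b_{ij}=s(y_j,x_i)$. The Izergin--Korepin formula \cite{Ize87} reads
\begin{equation}\label{IK}
\frac{\sum_A\omega(A)}{\prod_{i,j}b_{ij}}=\frac{\prod_j s(y_j,y_j)\prod_{i,j}a_{ij}}{\prod_{i<j}(x_j-x_i)(y_i-y_j)}\ \det_{1\le i,j\le n}\Big(\frac1{a_{ij}b_{ij}}\Big).
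\end{equation}
To match it with the usual trigonometric form, write $s(x,x)=v(1+\alpha x)(1+\beta x)$, $e^{2\eta}=\alpha/\beta$ and $e^{2\theta(x)}=(1+\beta x)/(1+\alpha x)$. With $t=\theta(x)-\theta(y)$, we have
\[
\sqrt{uv}\,(y-x):s(y,x):\sqrt{s(x,x)s(y,y)}\;=\;\sinh t:\sinh(t+\eta):\sinh\eta .
\]
The zeros with sums $0$ and $2$ are equinumerous in every ASM, and each row and column has one more $1$ than $-1$. So $\omega(A)$ differs from the usual weight by a factor independent of $A$.

On the DPP-side, divide the factor at each point $(k,j)$ by $b_{kj}$, so that unvisited points contribute $1$. Let $M_{d,\lambda}$ be the resulting generating function of single paths from $(d,1)$ to $(0,\lambda+1)$ that end with a down-step. The Lindstr\"om--Gessel--Viennot lemma gives
\begin{equation}\label{LGV}
\frac{\sum_D\omega(D)}{\prod_{i,j}b_{ij}}
=\sum_{n=\lambda_0>\dots>\lambda_{l+1}=0}\ \det_{1\le i,j\le l+1}\big(M_{\lambda_{i-1},\lambda_j}\big)
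=\det_{\substack{1\le d\le n\\ 0\le \lambda<n}}\big(M_{d,\lambda}-\delta_{d,\lambda}\big).
\end{equation}
The last equality is the expansion with respect to the entries $-1$ on the superdiagonal.

\subsection{Comparing the determinants}
For $m\ge0$ put $\Theta_m=\prod_{i\le m}s(z,y_i)$ and $\Theta_{-m}=\prod_{i\le m}(x_i-z)^{-1}$. Define
\[
E_{k,j}(z)=\Theta_{k-j+1}\,\frac{\prod_{i<j}(y_i-z)}{\prod_{i\le k}s(z,x_i)},\qquad
f_d(z)=\prod_{i\le d}\frac{y_i-z}{x_i-z},\qquad z^*=-\frac{v+wz}{uz}.
\]
Then $E_{0,\lambda+1}(z)=f_\lambda(z)$ and $E_{d,1}(z)=f_d(z^*)$. The identities
\begin{align*}
s(y,x)\,s(z,y')&=uv(x-y')(y-z)+s(y,y')\,s(z,x),\\
s(y,x)\,(x'-z)&=s(x',x)(y-z)+(x'-y)\,s(z,x),
\end{align*}
used for $k\ge j$ and for $k<j$ respectively, show that
\[
b_{kj}E_{k,j}=(\text{right-step factor})\,E_{k,j+1}+(\text{down-step factor})\,E_{k-1,j}.
\]
We iterate this relation, starting from $E_{d,1}$. Since $E_{k,n+1}$ and $f_n$ vanish at $z=y_m$ for $1\le m\le n$, we obtain
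\begin{equation}\label{factor}
f_d(y_m^*)-f_d(y_m)=\sum_{\lambda=0}^{n-1}\big(M_{d,\lambda}-\delta_{d,\lambda}\big)f_\lambda(y_m).
\end{equation}

The matrix $(f_\lambda(y_m))$ is triangular, with determinant $\prod_{k<m}(y_k-y_m)/a_{km}$. For the left-hand side of \eqref{factor}, we use the partial fraction expansion
\[
f_d(z)=1-\sum_{i\le d}\frac{r_{di}}{x_i-z},\qquad r_{dd}=\frac{\prod_{k\le d}a_{dk}}{\prod_{k<d}(x_d-x_k)},
\]
together with
\[
\frac1{x_i-y_m}-\frac1{x_i-y_m^*}=\frac{s(y_m,y_m)}{a_{im}b_{im}}.
\]
The determinant of the left-hand side is therefore $\prod_d r_{dd}\prod_m s(y_m,y_m)\det\big(1/(a_{im}b_{im})\big)$. Dividing by $\det(f_\lambda(y_m))$ shows that the right-hand sides of \eqref{LGV} and \eqref{IK} agree. \qed

\subsection{From $2n+3$ parameters to $2n+3$ pairs of statistics}
Each $y_m$ occurs exactly $n+1$ times as an argument in the factors of $\omega(A)$, because column $m$ has one more $1$ than $-1$. The same holds for $\omega(D)$. Indeed, if $e$ rows of $D$ have length at least $m$, then $y_m$ occurs $n-e$ times as $y_j$ and $e+1$ times as $y_{k-j+1}$.

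Substitute $x_i=1+\xi_i$ and $y_j=(1+\zeta_j)^{-1}$, and multiply both sides of Theorem~\ref{main4} by $\prod_j(1+\zeta_j)^{n+1}$, using one factor for each occurrence of $y_j$. Every local weight becomes a sum of monomials. For instance, $x_i-y_j$ becomes $\xi_i+\zeta_j+\xi_i\zeta_j$.

Now decorate each of the $n^2$ positions of an ASM or a DPP with one of the summands of its local weight. This gives extensions of ASMs and of DPPs, without signs, on which the $2n+3$ exponents of $u,v,w,\xi_1,\ldots,\xi_n,\zeta_1,\ldots,\zeta_n$ have the same joint distribution. We do not know a bijection for these larger families.

\end{document}
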